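\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Proof}[1]{\noindent{\bf Proof#1:}\;}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The optimal energy quantum in mean value inequalities
for nonlinear boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonnegative function with critical nonlinear bounds on its Laplacian and normal derivative
obeys a mean value inequality if its integral is small. We show that on every Riemannian manifold
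the optimal smallness threshold is the least integral of a nontrivial subsolution on Euclidean
space or half space. In the interior, and for linear boundary terms, we compute this threshold from the
Lane--Emden function of index $1+\frac2n$. As the integral approaches the threshold, the
inequality deteriorates only in its lower order terms, and we find the optimal rates.
This determines exactly which amounts of energy can concentrate at a point.
\end{abstract}

\section{Energy quantization}\label{sec:eq}

The aim of this note is to identify the best constant in Wehrheim's energy quantization
principle \cite{W} and in the mean value inequalities behind it.
The principle concerns functions $e\geq0$ on a Riemannian manifold $D$ of dimension
$n\geq2$ that satisfy
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\Delta e \;\leq\; A_0+A_1e+a\,e^p & \text{on } D,\\
\pd_\nu e \leq\; B_0+B_1e+b\,e^q & \text{on } \pd D,
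\end{array}\right.
\qquad p=1+\tfrac2n,\quad q=1+\tfrac1n .
\end{equation}
All six coefficients are nonnegative constants, $\Delta=\rd^*\rd$ is the positive Laplacian, and $\nu$ is
the outer unit normal. Wehrheim bounds $e$ pointwise in terms of its energy $\int e$ on a ball,
provided that this energy lies below some small constant and that $D$ is flat near its boundary.
She expects the flatness to be unnecessary. Our main result, theorem~\ref{thm:mean}, holds without it and
has the largest possible threshold, which we now define.

Let $X$ be either $\R^n$ or the half space $\HH^n=\{x_0\geq0\}$. For $X=\R^n$ all boundary terms
are omitted and $b=B_0=B_1=0$. For a locally bounded $u\in W^{1,2}_{\rm loc}$, the inequalities
$\Delta u\leq f$, $\pd_\nu u\leq k$ mean that
$$
\int\langle\rd u,\rd\phi\rangle\;\leq\;\int f\phi+\int_{\pd X}k\phi
$$
for all smooth compactly supported $\phi\geq0$, which need not vanish on $\pd X$.
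Let $\cS_X(a,b)$ consist of the nonzero, nonnegative $u\in L^1\cap L^\infty\cap W^{1,2}_{\rm loc}(X)$ with
$\Delta u\leq au^p$ and $\pd_\nu u\leq bu^q$ in the Euclidean metric. The {\bf energy quantum} is
$$
\hbar\;:=\;\inf\Bigl\{\int_Xu\;\Big|\;u\in\cS_X(a,b)\Bigr\}.
$$
We write $\hbar(a)$ for $X=\R^n$ and $\hbar(a,b)$ for $X=\HH^n$. For $a=b=0$ the set $\cS_X$ is empty and
$\hbar=\infty$. The rescaling $\lambda^nu(\lambda x)$ preserves $\cS_X(a,b)$ and the energy.
Multiplication by constants gives
\begin{equation}\label{hom}
\hbar(t^2a,tb)=t^{-n}\hbar(a,b),
\end{equation}
and similarly for $\hbar(a)$.

Two examples bound $\hbar$ from above. The Lane--Emden function $U$ solves
$$
U''+\tfrac{n-1}rU'+U^p=0,\qquad U(0)=1,\quad U'(0)=0 .
$$
It has a first zero $R_*$. Otherwise $-U'\geq rU^p/n$ would give $U=O(r^{-n})$, which is incompatible with
$-r^{n-1}U'\geq c>0$ for $r\geq1$. We put $U=0$ beyond $R_*$ and define
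$$
m_n:=\int_{\R^n}U(|x|)\,\rd x .
$$
Then $a^{-n/2}U(|x|)$ lies in $\cS_X(a,b)$ for $a>0$. For $b>0$ the subharmonic function
$(2n/b)^n|x+\mathbf e_0|^{-2n}$, with $\mathbf e_0=(1,0,\ldots,0)$, lies in $\cS_{\HH^n}(a,b)$. Hence there is
$\hbar_0=\hbar_0(n)$ such that
\begin{equation}\label{upper}
\hbar\leq\hbar_0\qquad\text{whenever }\sqrt a+b=1 .
\end{equation}

\begin{thm}\label{thm:hbar}
Let $(a,b)\neq(0,0)$.
\begin{enumerate}
\item[\rm(i)] For $a>0$ we have $\hbar(a)=m_na^{-n/2}$ and $\hbar(a,0)=\frac12m_na^{-n/2}$. The minimizers are
exactly the functions $a^{-n/2}\lambda^nU(\lambda|x-z|)$ with $\lambda>0$, where $z\in\R^n$ and
$z\in\pd\HH^n$, respectively.
\item[\rm(ii)] The infimum $\hbar(a,b)$ is attained, and every minimizer has compact support.
\item[\rm(iii)] There are $c,C>0$ depending only on $n$ such that
$$
\tfrac12m_n(\sqrt a+Cb)^{-n}\;\leq\;\hbar(a,b)\;\leq\;\tfrac12m_n(\sqrt a+cb)^{-n}.
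$$
\end{enumerate}
\end{thm}

This is proved in section~\ref{sec:quantum}. For $b>0$ we have no closed formula for $\hbar(a,b)$, and we do not
know whether the minimizer is unique up to symmetries. Remark~\ref{rmk:explicit} gives an explicit lower bound.

Now let $D$ be any smooth Riemannian manifold, possibly noncompact or with boundary. Put $\hbar_x=\hbar(a)$
at interior points and $\hbar_x=\hbar(a,b)$ at boundary points.

\begin{thm}\label{thm:eq}
Let $e_i\in\cC^2(D,[0,\infty))$ satisfy {\rm(\ref{sys})} with fixed coefficients and $\int_De_i\leq E$.
Pass to a subsequence for which $e_i\,\rd{\rm vol}$ converges weakly to a measure $\mathfrak e$. Then every atom $x$ of
$\mathfrak e$ satisfies $\mathfrak e(\{x\})\geq\hbar_x$, and the $e_i$ are locally uniformly bounded away from the atoms.
In particular, the numbers $N$ of interior atoms and $N'$ of boundary atoms obey
$$
N\,m_na^{-n/2}+N'\,\hbar(a,b)\;\leq\;E .
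$$
Conversely, every finite sum $\sum_jw_j\delta_{x_j}$ with $\hbar_{x_j}\leq w_j<\infty$ is such a limit,
even with $A_0=A_1=B_0=B_1=0$.
\end{thm}

\Proof{}
Suppose that $\mathfrak e(\{x\})<\hbar_x$. Then there are $\theta>0$ and a compact neighbourhood of $x$ on which
$e_i$ has energy at most $(1-\theta)\hbar_x$ for large $i$. Theorem~\ref{thm:mean} and
remark~\ref{rmk:coord} bound the $e_i$ uniformly near $x$, so $x$ is not an atom. This proves the first part.

For the converse, take coordinates centred at $x_j$ with $g(0)=\one$, and let $u$ be the function from
lemma~\ref{lem:smooth}, whose energy is as close to $\hbar_{x_j}$ as we wish. The metrics $g(x/\lambda)$ converge to $\one$
in $\cC^1_{\rm loc}$ as $\lambda\to\infty$. So for large $\lambda$ the function $\lambda^nu(\lambda x)$ satisfies
(\ref{sys}) on $D$ without lower order terms. This remains true after multiplication by
$w_j/\hbar_{x_j}\geq1$. Add these functions over $j$, with disjoint supports, and take a diagonal sequence.
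\QED

Mean value inequalities for sufficiently small energy have a long history, for which we refer to \cite{W}.
A recent interior version for bounded geometry is \cite[Thm.~A.2]{FO}. For {\bf pseudoholomorphic curves} one
uses $n=2$ and $\Delta e\leq ae^2$, and the familiar threshold is $\pi/(8a)$, see \cite[Lemma~4.3.2]{MS}.
The optimal one is $m_2/a$, where $m_2>2\pi$ because $U\geq1-r^2/4$.
Here optimality refers to the inequalities (\ref{sys}). A particular geometric equation may well have a larger
quantum.

The closest result to theorem~\ref{thm:hbar}\,(i) that we know arose for the {\bf Keller--Segel system}.
Elbar, Fern\'andez-Jim\'enez and Santambrogio \cite[Thm.~5.3]{EFS} show by rearrangement and optimal control
that a Lane--Emden solution minimizes $\int u^{n/(n-2)}$ among the nontrivial subsolutions of
$\Delta u\leq u^{n/(n-2)}$ on $\R^n$. In their problem the minimized quantity is the integral of the nonlinearity,
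whereas ours is a lower power of $u$. Our proof of (i) uses Talenti's rearrangement inequality \cite{T} and a
single crossing argument in the manner of Chiti \cite{C}. Carroll and Ratzkin \cite{CR} adapted Chiti's argument to
sublinear exponents. For our superlinear exponent we obtain the crossing by varying the scale of $U$.

\section{Mean value inequalities}\label{sec:mean}

We write $B_r(y)$ for open Euclidean balls, $D_r(y)=B_r(y)\cap X$, and $\one$ for the Euclidean metric.
A Lipschitz metric $g$ is called \emph{adapted} if $g_{0j}=0$ on $\pd X$ for $j\geq1$. Matrices are measured in the
operator norm. The Laplacian, normal and integrals refer to $g$ whenever a metric is given.

\begin{thm}\label{thm:mean}
For every $n\geq2$ there is a constant $C$ with the following property.
Let $y\in X$, $r>0$, and let $g$ be an adapted metric on $D_r(y)$ with $g(y)=\one$ and Lipschitz constant $L$.
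Suppose that $e\in\cC^2(D_r(y),[0,\infty))$ satisfies {\rm(\ref{sys})} and that, for some $0<\theta\leq1$,
$$
\int_{D_r(y)}e\;\leq\;(1-\theta)\,\hbar .
$$
(If $a=b=0$, this condition is void and $\theta=1$.) Then
\begin{equation}\label{mvi}
e(y)\leq C\frac{A_0}\theta r^2+C\frac{B_0}\theta r
+C\biggl(\Bigl(\frac{A_1}\theta\Bigr)^{\frac n2}+\Bigl(\frac{B_1+L}\theta\Bigr)^n+r^{-n}\biggr)\int_{D_r(y)}e .
\end{equation}
If $A_0=A_1=B_0=B_1=L=0$, then $e(y)\leq Cr^{-n}\int_{D_r(y)}e$ holds whenever $\int_{D_r(y)}e\leq\hbar$.
\end{thm}

\begin{rmk}\label{rmk:coord}\rm
Every smooth metric is adapted in boundary normal coordinates, and a linear change of the tangential variables
achieves $g(y)=\one$. So the theorem applies to small balls in any Riemannian manifold with boundary, with $L$
locally bounded.
\end{rmk}

The following proposition, proved in section~\ref{sec:quantum}, shows that the theorem is sharp already for the
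Euclidean metric.

\begin{prp}\label{prp:sharp}
If $\mu>\hbar$, then no inequality $e(y)\leq Cr^{-n}\int_{D_r(y)}e$ holds for all smooth $e\in\cS_X(a,b)$ of
energy at most $\mu$. Moreover, none of the four factors $\theta^{-1}$ attached to $A_0,A_1,B_0,B_1$ in
{\rm(\ref{mvi})} can be replaced by $\theta^{-s}$ with $s<1$.
\end{prp}

The proof of theorem~\ref{thm:mean} has three steps before the final assembly. The first treats small energy.
The second, which is the main one, shows in the Euclidean case that a large function contains a multiple of an element of
$\cS_X(a,b)$. The third makes the metric Euclidean at the cost of a linear error.

We first fix some conventions. Unless stated otherwise, constants depend only on $n$. \emph{Rescaling by $s$} means
passing to $s^ne(sx)$ and $g(sx)$. This preserves $a$, $b$ and the energy, and it has the effect
\begin{equation}\label{scale}
(A_0,A_1,B_0,B_1,L)\;\mapsto\;(s^{n+2}A_0,\;s^2A_1,\;s^{n+1}B_0,\;sB_1,\;sL).
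\end{equation}
Point values of a discontinuous function are understood as essential upper limits, so they are upper semicontinuous.

We call $D_s(o)$ \emph{centred} if $o\in\pd X$ or if $B_s(o)$ misses $\pd X$. In the first case we extend functions
and metrics to $B_s(o)$ by reflection, which keeps adapted metrics Lipschitz, and $\Sigma$ denotes the area measure of
$\pd X$. In the second case $\Sigma=0$. For $g=\one$ the inequalities $\Delta u\leq f$, $\pd_\nu u\leq k$ then combine to
$\Delta u\leq f\,\rd x+2k\Sigma$.

Let $\Gamma$ be the Euclidean fundamental solution, with $\Gamma(x)=\frac1{2\pi}\log(10/|x|)$ if $n=2$.
For bounded $f,k$ supported in a fixed ball, the potential $\Gamma*(f\,\rd x+2k\Sigma)$ is continuous and lies in
$W^{1,2}_{\rm loc}$. If $|f|,|k|\leq1$, then by H\"older's inequality this potential is uniformly small on bounded sets when
$\{f\neq0\}$ has small volume and $\{k\neq0\}$ has small area.

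The first step is the argument of \cite{W}, that is, the Heinz trick, with the De Giorgi--Moser estimate as its
linear input. We claim no novelty for it.

\begin{lem}\label{lem:small}
There are $\mu_0>0$ and $C$ such that the following holds for $a,b\leq1$ and $g$ as in theorem~\ref{thm:mean}.
If a locally bounded $0\leq e\in W^{1,2}_{\rm loc}(D_r(y))$ satisfies {\rm(\ref{sys})}, and if either
$\int_{D_r(y)}e\leq\mu_0$ or $a=b=0$, then {\rm(\ref{mvi})} holds with $\theta=1$.
\end{lem}

\Proof{}
The case $a=b=0$ follows from the other one by multiplying $e$ by a small constant. Rescale by
$\min\{r/2,A_1^{-1/2},B_1^{-1},(2L)^{-1}\}$. Then $A_1,B_1\leq1$, $L\leq\frac12$ and $r\geq2$, and we must show that
$e(y)\leq C(A_0+B_0+E)$, where $E=\int_{D_r(y)}e$.

Put $\cL=-\pd_i(\gamma^{ij}\pd_j)$ with $\gamma^{ij}=\sqrt{\det g}\,g^{ij}$. By \cite[Thm.~4.1]{HL}, a nonnegative
weak solution of $\cL u\leq A$ on $B_s$ satisfies $\sup_{B_{s/2}}u\leq C(s^{-n}\int_{B_s}u+As^2)$, where $C$ depends only on
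$n$ and the ellipticity. Consequently, if $\Delta e\leq A$ and $\pd_\nu e\leq B$ on $D_s(x)\subset D_1(y)$, then
\begin{equation}\label{lin}
e(x)\leq C\bigl(s^{-n}E+As^2+Bs\bigr).
\end{equation}
This is immediate if ${\rm dist}(x,\pd X)\geq s/4$. Otherwise we reflect, and use the ball of radius $3s/4$ about the
nearest boundary point. There $\cL|x_0|\leq-c\Sigma+CL$, and so $\cL(e+CB|x_0|)\leq C(A+BL)$, which gives (\ref{lin}).

We may assume $e(y)>0$. Let $\bar x$ maximize $(1-|x-y|)^ne(x)$ on the closure of $D_1(y)$, and put
$2d=1-|\bar x-y|$ and $\lambda^n=e(\bar x)$. Then
\begin{equation}\label{heinz}
e(y)\leq(2d\lambda)^n\qquad\text{and}\qquad e\leq2^n\lambda^n\quad\text{on }D_d(\bar x).
\end{equation}
For $s\leq d$, (\ref{lin}) now yields
$$
\lambda^n\leq C(s^{-n}E+A_0+B_0)+C\lambda^n(s+s\lambda+s^2\lambda^2).
$$
Take $s$ to be a small multiple of $\min\{d,\lambda^{-1}\}$ and absorb the last term. If $d\leq\lambda^{-1}$, we get
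$(d\lambda)^n\leq C(E+A_0+B_0)$. Otherwise we get $\lambda^n\leq C(\lambda^nE+A_0+B_0)$, and the first term can be
absorbed when $\mu_0$ is small. In both cases (\ref{heinz}) finishes the proof.
\QED

In the second step we subtract from a given function $v$ a function $h$ such that $v-h$ has compact support.
This slightly increases $a$ and $b$, by an amount proportional to $\sup h$. We find $h$ from an obstacle problem, which
makes it a subsolution, so that $\sup h$ is controlled by the removed energy $\int h$. On a suitable scale the
removed energy outweighs the loss.

\begin{prp}\label{prp:gap}
There are $\kappa\in(0,1)$, $\Lambda\geq1$ and $\eta_0>0$ such that the following holds for $\sqrt a+b=1$ and
$0\leq\eta\leq\eta_0$. Let $D_1(o)$ be centred, and let $0\leq v\in W^{1,2}\cap L^\infty(D_1(o))$ satisfy
\begin{equation}\label{flat}
\Delta v\leq av^p+\eta,\qquad\pd_\nu v\leq bv^q+\eta
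\end{equation}
in the Euclidean metric. If $\sup_{D_\kappa(o)}v>\Lambda$, then $\int_{D_1(o)}v\geq\hbar-\eta$.
\end{prp}

\Proof{}
We write $D_s=D_s(o)$ and may assume $\int v\leq\hbar\leq\hbar_0$. The constants $\tau$, $K\geq1$, $\sigma$, $N$ and
$\eta_0\leq1$ will be fixed in this order.

\smallskip
\emph{Choice of scale.} Put $\rho_j=\frac12(\sigma/4)^j$. The annuli $D_{2\rho_j}\setminus D_{\sigma\rho_j/2}$ with
$0\leq j<N$ are disjoint, so one of them has energy at most $\hbar_0/N$. Rescale by this $\rho_j$, which preserves
(\ref{flat}). For large $N$, lemma~\ref{lem:small} on balls of radius $\sigma/2$ gives
$v\leq C(\sigma^{-n}\hbar_0/N+\eta)$ on $D_1\setminus D_\sigma$. Given $\sigma$, we can therefore choose $N$ and $\eta_0$
so that
\begin{equation}\label{neck}
v\leq1\qquad\text{on }D_1\setminus D_\sigma .
\end{equation}
We will show for the rescaled function that either $\int_{D_1}v\geq\hbar-\eta$, or $v\leq C_2$ on $D_{1/2}$ with a constant
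$C_2\geq1$. This proves the proposition with $\kappa=\rho_N/2$ and $\Lambda=C_2\rho_N^{-n}$.

\smallskip
\emph{The obstacle problem.} Let $V=2+2K\chi_{D_\sigma}$, and let $\omega$ be the sum of volume measure on $D_1$ and area
measure on $D_1\cap\pd X$. Let $W_0$ be the $W^{1,2}$-closure of the smooth functions on $D_1$ that vanish near
$\pd B_1(o)$. We minimize
$$
J(h)=\tfrac12\int_{D_1}|\nabla h|^2-\int\bigl(\tfrac12Vh_+^2+\eta h\bigr)\,\rd\omega
\qquad\text{among }h\leq v\text{ with }v-h\in W_0 .
$$
Since $h$ is bounded above by $\sup v$, we have $J(h)\geq\frac12\int|\nabla h|^2-{\rm const}$. So a minimizer exists, by
the Poincar\'e inequality and the compactness of the embedding and the trace. Passing to $h_+$ respects the constraints and
does not increase $J$, so we may assume $0\leq h\leq v$. Put $w=v-h\in W_0$. Downward variations of $h$ are always allowed, hence
\begin{equation}\label{hsub}
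\Delta h\leq Vh+\eta,\qquad\pd_\nu h\leq Vh+\eta .
\end{equation}
For $0\leq\phi\in\cC^\infty_c(X)$ and $t>0$, the function $\psi=\phi\min\{w/t,1\}$ is an allowed upward variation. Thus
$\int\nabla h\cdot\nabla\psi\geq\int(Vh+\eta)\psi\,\rd\omega$. Subtracting this from (\ref{flat}) tested with $\psi$, we get
\begin{equation}\label{wsub}
\int\min\{\tfrac wt,1\}\,\nabla w\cdot\nabla\phi\;\leq\;\int\nabla w\cdot\nabla\psi
\;\leq\;\int(av^p-Vh)\psi+\int_{\pd X}(bv^q-Vh)\psi .
\end{equation}

\smallskip
\emph{The size of $h$.} Put $H=\sup_{D_{1/2}}h$. We claim that
\begin{equation}\label{hbound}
H\leq C_1\Bigl(\int_{D_1}h+\eta\Bigr)
\end{equation}
with $C_1$ independent of $K$, provided that $\sigma$ is small in terms of $K$.
Let $P_s=\Gamma*(\chi_{B_s(o)}(\rd x+2\Sigma))$. Fix $\tau\leq\frac14$ with $P_\tau\leq\frac18$ on $D_1$.
Given $K$, choose $\sigma\leq\tau/4$ with $KP_\sigma\leq\frac18$ on $D_1$. Then $P=2P_\tau+2KP_\sigma$ satisfies
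$0\leq P\leq\frac12$, and $\Delta P=V$, $\pd_\nu P=V$ on $D_\tau$.

Outside $D_\sigma$ we have $V=2$. So (\ref{hsub}) and the linear case of lemma~\ref{lem:small}, on balls of radius $\tau/4$, give
$$
h\leq H_0:=C\Bigl(\int_{D_1}h+\eta\Bigr)\qquad\text{on }D_{1/2}\setminus D_{\tau/2}.
$$
The function $z=h-(H+\eta)P-H_0$ satisfies $\Delta z\leq0$ and $\pd_\nu z\leq0$ on $D_\tau$, and $z\leq0$ on
$D_\tau\setminus D_{\tau/2}$. Testing with $z_+$ shows that $z\leq0$ on $D_\tau$. Hence $H\leq H_0+\frac12(H+\eta)$,
which proves (\ref{hbound}).

We take $C_1\geq1$. Then $H\leq C_2:=C_1(\hbar_0+1)$, and we fix
$$
K=\max\{2C_2,\;4nC_1\hbar_0\}.
$$

\smallskip
\emph{Comparison of energies.} If $w=0$, then $v=h\leq C_2$ on $D_{1/2}$ and we are done. So let $w\neq0$, and put
$\beta=1+2H/K$. Recall that $a,b\leq1$ and $q<p\leq2$. Where $v\leq K$, convexity and (\ref{neck}) give
$$
a(v^p-w^p)\leq2v^{p-1}h\leq Vh,\qquad b(v^q-w^q)\leq2v^{q-1}h\leq Vh .
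$$
Where $v>K$, we are in $D_\sigma$. There $h\leq H\leq K/2$, so $w\geq K/2$ and $v\leq\beta w$. In both cases
$$
av^p-Vh\leq\beta^2aw^p,\qquad bv^q-Vh\leq\beta^2bw^q ,
$$
and the same holds for the traces. Insert this into (\ref{wsub}), use $\psi\leq\phi$, and let $t\to0$. It follows that
$w$, extended by zero, lies in $\cS_X(\beta^2a,\beta^2b)$. Hence $\beta^{2n}w\in\cS_X(a,b)$. By the definition of $\hbar$,
(\ref{hbound}) and the choice of $K$,
$$
\int w\;\geq\;\beta^{-2n}\hbar\;\geq\;\hbar-\frac{4n\hbar H}K\;\geq\;\hbar-\int h-\eta .
$$
Adding $\int h$ gives $\int_{D_1}v\geq\hbar-\eta$.
\QED

The third step is a freezing of coefficients. Since we only have a one-sided bound on the Laplacian, we control its
negative part by means of the potential.

\begin{lem}\label{lem:flat}
For every $M$ there are $C$ and $\eta_1>0$, depending on $n$ and $M$, such that the following holds for $a,b\leq1$ and
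$0\leq\eta\leq\eta_1$. Let $D_4(o)$ be centred, and let $g$ be an adapted metric on it with $|g-\one|\leq\eta$ and
Lipschitz constant at most $\eta$. Let $u\in\cC^2(D_4(o),[0,M])$ satisfy {\rm(\ref{sys})} with $A_0,A_1,B_0,B_1\leq\eta$.
Then there is a continuous $v\in W^{1,2}(D_1(o))$ with $u\leq v\leq u+C\eta$ that satisfies the Euclidean inequalities
{\rm(\ref{flat})} with $C\eta$ in place of $\eta$.
\end{lem}

\Proof{}
All balls are centred at $o$, and $\cL,\gamma^{ij}$ are as in lemma~\ref{lem:small}. After reflection, $u$ is locally
Lipschitz on $B_4$, and $\zeta=\cL u$ is a signed measure with locally bounded densities with respect to $\rd x$ and
$\Sigma$. It satisfies
\begin{equation}\label{zeta}
\zeta\leq(au^p+C\eta)\,\rd x+2(bu^q+C\eta)\Sigma .
\end{equation}
Fix a radial cutoff function $0\leq\chi\in\cC_c^\infty(B_3)$ that equals $1$ on $B_2$. For $x\in B_1$ let
$$
\Gamma_x(z)=(\det\gamma(x))^{-1/2}\,\Gamma\bigl(\gamma(x)^{-1/2}(z-x)\bigr)
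$$
be the fundamental solution of $-\gamma^{ij}(x)\pd_i\pd_j$. For $z\in B_3$ we have
\begin{equation}\label{green}
|\Gamma_x(z)-\Gamma(z-x)|\leq C\eta\,\Gamma(z-x),\qquad|\nabla^k\Gamma_x(z)|\leq C|z-x|^{2-n-k}\quad(k=1,2).
\end{equation}

In the identity $\int\chi\Gamma_x\,\rd\zeta=\int\gamma^{ij}\pd_i(\chi\Gamma_x)\pd_ju$ we split
$\gamma=\gamma(x)+(\gamma-\gamma(x))$. The first part contributes $u(x)+\int G_xu$, where
$G_x=-\gamma^{ij}(x)\pd_i\pd_j(\chi\Gamma_x)$ on $B_3\setminus B_2$ and $G_x=0$ elsewhere. This kernel differs by $O(\eta)$
from the kernel $G^0_x$ that belongs to $\gamma=\one$. The second part is $O(\eta)$ after an integration by parts, because
the vector field $(\gamma-\gamma(x))\nabla(\chi\Gamma_x)$ lies in $W^{1,1}$ and its divergence is bounded by
$C\eta|z-x|^{1-n}$. Thus
\begin{equation}\label{rep}
u(x)=\int\chi\Gamma_x\,\rd\zeta-\int G^0_xu+O(\eta).
\end{equation}

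In particular $|\int\chi\Gamma_x\,\rd\zeta|\leq C$. Since (\ref{zeta}) gives $\int\chi\Gamma_x\,\rd\zeta^+\leq C$, and
$\chi\Gamma_x\geq0$, we conclude that $\int\chi\Gamma_x\,\rd|\zeta|\leq C$. By (\ref{green}) we may therefore replace
$\Gamma_x$ by $\Gamma(\cdot-x)$ in (\ref{rep}). In other words,
$$
\tilde u(x):=\Gamma*(\chi\zeta)(x)-\int G_x^0u
$$
satisfies $|\tilde u-u|\leq C\eta$ on $B_1$. The last integral is harmonic in $x\in B_2$, so the Euclidean Laplacian of
$\tilde u$ on $B_2$ is $\zeta$. Moreover $\tilde u$ is continuous, lies in $W^{1,2}(B_1)$, and is even if $o\in\pd X$.
By (\ref{zeta}), the function $v=\tilde u+C\eta\geq u$ has the required properties.
\QED

\Proof{ of theorem \ref{thm:mean}}\\
Put $E=\int_{D_r(y)}e$. The case $a=b=0$ is contained in lemma~\ref{lem:small}. Otherwise we multiply $e$ by a constant and
use (\ref{hom}) to arrange $\sqrt a+b=1$. By lemma~\ref{lem:small} again, we may assume $\mu_0<E\leq\hbar$.
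Let $\eta=c\theta$ with a small constant $c>0$. For the last assertion of the theorem let $\eta=0$ instead.

Let $\rho\in(0,r/2]$ be maximal such that
$$
\rho^{n+2}A_0,\quad\rho^2A_1,\quad\rho^{n+1}B_0,\quad\rho B_1,\quad\rho L\;\leq\;\eta .
$$
It suffices to prove $e(y)\leq C\rho^{-n}$. Indeed, either $\rho=r/2$, or $\rho^{-n}$ equals one of
$$
A_0\rho^2/\eta,\quad(A_1/\eta)^{n/2},\quad B_0\rho/\eta,\quad(B_1/\eta)^n,\quad(L/\eta)^n ,
$$
and we have $E>\mu_0$. So we rescale by $\rho$. Then all five parameters are at most $\eta$, and $|g-\one|\leq\eta$ on
$D_1(y)$. Choose $\bar x,d,\lambda$ as in (\ref{heinz}). With the constants of proposition~\ref{prp:gap} put
$s_1=(2\Lambda)^{1/n}$ and $R=20s_1/\kappa$. We will show that $d\lambda\leq R$, which gives $e(y)\leq(2R)^n$.

Suppose that $d\lambda>R$. If ${\rm dist}(\bar x,\pd X)\geq4s_1/\lambda$, let $o=\bar x$ and $s=s_1$. Otherwise let $o$ be
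the boundary point nearest to $\bar x$, and $s=4s_1/\kappa$. In both cases $D_{4s/\lambda}(o)$ is centred and contained in
$D_d(\bar x)$, and $\bar x\in D_{\kappa s/\lambda}(o)$.

Now rescale by $s/\lambda<1$. By (\ref{scale}) the parameters remain at most $\eta$. The rescaled function is bounded by
$(2s)^n$ on the ball of radius $4$, and it takes the value $s^n>\Lambda$ in the concentric ball of radius $\kappa$.
For small $c$ we can apply lemma~\ref{lem:flat}, and then proposition~\ref{prp:gap} to the resulting function $v$.
The volume forms of $g$ and $\one$ differ by $O(\eta)$, so we obtain
\begin{equation}\label{conc}
\int_{D_{s/\lambda}(o)}e\;\geq\;\hbar-C\eta .
\end{equation}
If $Cc<\mu_0$, this contradicts $E\leq(1-\theta)\hbar$. Thus (\ref{mvi}) is proved.

For the last assertion, $\eta=0$ and (\ref{conc}) force $e$ to vanish outside $D_{s/\lambda}(o)$. Its extension by zero is then
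a compactly supported $\cC^2$ minimizer in $\cS_X(a,b)$. If $\Delta e=ae^p$ held wherever $e>0$, then $e$ would be
superharmonic in the interior of $X$, and it would vanish by the strong minimum principle. So $e>0$ and $\Delta e<ae^p$ on some
interior ball. Subtracting a small bump function there yields an element of $\cS_X(a,b)$ with energy less than $\hbar$.
This is again a contradiction.
\QED

\section{The energy quantum}\label{sec:quantum}

In this section we prove theorem~\ref{thm:hbar} and construct the examples needed for theorem~\ref{thm:eq} and
proposition~\ref{prp:sharp}. The metric is Euclidean unless we say otherwise.

\medskip
\Proof{ of theorem \ref{thm:hbar} (i) and (ii)}\\
We normalize $\sqrt a+b=1$. If $u\in\cS_X(a,b)$, then proposition~\ref{prp:gap} with $\eta=0$ applies to $s^nu(sx)$ for large
$s$, and it gives $\int_{D_s(0)}u\geq\hbar$. Hence every minimizer has compact support.

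For (i) let $u\in\cS_{\R^n}(1,0)$. Testing with $\chi^2u$ for cutoff functions $\chi$ shows that $u\in W^{1,2}(\R^n)$, so every
nonnegative $W^{1,2}$ function is a valid test function. Let $v(|x|)$ be the symmetric decreasing rearrangement of $u$, and put
$F(r)=\int_0^rv^ps^{n-1}\,\rd s$. For $0<r_1<r_2$ we test with $\min\{(u-v(r_2))_+,\,v(r_1)-v(r_2)\}$. The
P\'olya--Szeg\H o inequality, by which rearrangement does not increase the Dirichlet integral, then gives
$\int_{r_1}^{r_2}r^{n-1}(v')^2\leq-\int_{r_1}^{r_2}Fv'$. So $v$, which is locally absolutely continuous, satisfies Talenti's inequality
\begin{equation}\label{tal}
-r^{n-1}v'\leq F\qquad\text{almost everywhere}.
\end{equation}

Let $U_\lambda(r)=\lambda^nU(\lambda r)$ and $R_\lambda=R_*/\lambda$, and define $F_\lambda$ from $U_\lambda$ in the same way.
Then $F_\lambda(r)=\lambda^2F_1(\lambda r)$, and $-r^{n-1}U_\lambda'=F_\lambda$ on $[0,R_\lambda)$. The ratio $F_\lambda(r)/F(r)$ extends
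continuously to $\lambda>0$ and $r\in[0,\infty]$, with value $\lambda^{n+2}/v(0)^p$ at $r=0$. It increases from $0$ to $\infty$ with
$\lambda$. Since $[0,\infty]$ is compact, there is a least $\lambda$ with $F_\lambda\geq F$, and we fix it. By (\ref{tal}),
\begin{equation}\label{cross}
v-U_\lambda\quad\text{is nondecreasing on }[0,R_\lambda].
\end{equation}

We claim that $F_\lambda(\infty)=F(\infty)$. Otherwise $G=F_\lambda-F$ is positive on $[R_\lambda,\infty]$. Its derivative has the
sign of $U_\lambda-v$. If $v(0)\geq U_\lambda(0)$, then (\ref{cross}) gives $G(R_\lambda)\leq0$, which is false. So $v(0)<U_\lambda(0)$.
By (\ref{cross}), $G$ first increases and then does not increase, so it is positive on $(0,R_\lambda]$ as well. Thus $F_\lambda/F>1$ on
$[0,\infty]$, contrary to the minimality of $\lambda$. This proves the claim.

We have $v(0)\leq U_\lambda(0)$ and $v(R_\lambda)\geq U_\lambda(R_\lambda)$, so the two functions take a common value $t$ at some
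$r_0\in[0,R_\lambda]$. By (\ref{cross}) we have $t\leq v\leq U_\lambda$ on $[0,r_0]$, and $U_\lambda\leq v\leq t$ on $[r_0,\infty)$.
In both regions convexity gives
$$
v^p-U_\lambda^p\;\leq\;p\,t^{p-1}(v-U_\lambda),
$$
with strict inequality wherever $v\neq U_\lambda$. The left hand side has integral zero over $\R^n$. So either $v=U_\lambda$, or
$t>0$ and $\int u>\int U_\lambda=m_n$. Hence $\hbar(1)=m_n$.

If $\int u=m_n$, then $v=U_\lambda$ and
$\int|\nabla u|^2\leq\int u^{p+1}=\int|\nabla U_\lambda|^2$, so equality holds in the P\'olya--Szeg\H o inequality. By \cite{BZ}, a
compactly supported function with this property is a translate of its rearrangement $u^*$, provided that
$\{0<u^*<\sup u,\ \nabla u^*=0\}$ is a null set. This applies since $U'<0$ on $(0,R_*)$. The statements about $\hbar(a,0)$
follow by even reflection.

It remains to show that $\hbar(a,b)$ is attained. Take a minimizing sequence, rescaled so that $\sup u_i=1$, and points $y_i$ on
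the $x_0$-axis with $u_i(y_i)\geq\frac12$, after tangential translations. Lemma~\ref{lem:small} gives
$\int_{D_1(y_i)}u_i\geq c>0$. Testing with $\chi^2u_i$ gives uniform $W^{1,2}$ bounds on balls of any fixed radius. If a
subsequence of the $y_i$ is bounded, then the $u_i$ subconverge weakly in $W^{1,2}_{\rm loc}$, and they and their traces
converge strongly in $L^2_{\rm loc}$. The limit is nonzero, lies in $\cS_{\HH^n}(a,b)$, and is a minimizer by Fatou's lemma.
Otherwise the translates $u_i(y_i+\cdot)$ subconverge to an element of $\cS_{\R^n}(a,0)$ of energy at most $\hbar(a,b)$.
For $a=0$ there is no such element, and for $a>0$ this contradicts $\hbar(a,b)\leq\hbar(a,0)<\hbar(a)$.
\QED

The minimizers are not smooth, but they can be approximated in a way that is stable under changes of the metric.

\begin{lem}\label{lem:smooth}
Let $\hbar<\infty$ and $\ep>0$. There is $u\in\cC_c^\infty(X)\cap\cS_X(a,b)$ with $\int u\leq\hbar+\ep$ that satisfies
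$\Delta u\leq au^p$ and $\pd_\nu u\leq bu^q$ also for every metric that is sufficiently $\cC^1$-close to $\one$ on a fixed ball.
\end{lem}

\Proof{}
Let $u$ be a minimizer, reflected evenly if $X=\HH^n$, and let $\phi_t$ be a radial mollifier. Put
$P=\Gamma*(au^p\,\rd x+2bu^q\Sigma)$. Then $u-P$ is subharmonic, and so $u_t=P+\phi_t*(u-P)\geq u$. The function $u_t$ is
continuous. It has compact support, because $P$ is harmonic off the support of $u$. Since $\Delta u_t\leq\Delta P$ and
$u_t\geq u$, it lies in $\cS_X(a,b)$. Finally $\int u_t\to\hbar$ as $t\to0$. So we may start again from a continuous
$u\in\cS_X(a,b)$ that has compact support in some $D_R(0)$ and energy close to $\hbar$.

Given $\tau>0$, choose smooth compactly supported $f$ and $k$, with $f$ even if $X=\HH^n$, such that
$au^p\leq f\leq au^p+\tau$ and $bu^q\leq k\leq bu^q+\tau$. Now $P=\Gamma*(f\,\rd x+2k\Sigma)$ is smooth on $X$ up to the
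boundary, and $u-P$ is continuous and subharmonic. For small $t$, the smooth function $z_0=P+\phi_t*(u-P)$ satisfies
$\Delta z_0\leq f$, $\pd_\nu z_0=k$, and $|z_0-u|\leq\tau$ on the closure of $D_R(0)$. On this set put
$$
z=z_0-3\tau\bigl(R^2+R+1-|x|^2-x_0\bigr).
$$
Then
$$
u-C_R\tau\leq z\leq u-2\tau,\qquad\Delta z\leq au^p-2\tau,\qquad\pd_\nu z\leq bu^q-2\tau .
$$
For fixed $\delta>0$ we have $u^p\leq(1+\delta)z_+^p+O(\tau^p)$ and $u^q\leq(1+\delta)z_+^q+O(\tau^q)$. Since $p,q>1$, for small
$\tau$ the function $\tilde z=(1+\delta)^nz$ is positive somewhere and satisfies the strict inequalities
$$
\Delta\tilde z<a\tilde z_+^p,\qquad\pd_\nu\tilde z<b\tilde z_+^q .
$$
By compactness they persist for $\cC^1$-close metrics.

Let $\psi$ be a mollification of $t\mapsto t_+$ at a scale less than $\tau$. It is convex, with $0\leq\psi'\leq1$ and
$t_+\leq\psi(t)\leq t_++\tau$, and it vanishes for $t\leq-\tau$. So $\psi(\tilde z)$ has compact support in $D_R(0)$, and
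$$
\Delta\psi(\tilde z)\leq\psi'(\tilde z)\Delta\tilde z\leq a\,\psi(\tilde z)^p,\qquad
\pd_\nu\psi(\tilde z)\leq b\,\psi(\tilde z)^q
$$
in each of these metrics. Its energy is at most $(1+\delta)^n\int u+\tau|D_R(0)|$, which is as close to $\hbar$ as we wish.
\QED

\Proof{ of proposition \ref{prp:sharp}}\\
For the first statement take $u$ from lemma~\ref{lem:smooth} with $\int u\leq\mu$. The functions $\lambda^nu(\lambda x)$ have the
same energy, while their maxima tend to infinity.

For the second statement let $\theta\leq\frac14$, and take $u$ from lemma~\ref{lem:smooth} with $\int u\leq(1+\theta)\hbar$,
rescaled so that $\max u=u(y)=1$. Then $e=(1-2\theta)u$ has energy at most $(1-\theta)\hbar$, and
$$
\Delta e\leq ae^p+Ca\theta e,\qquad\pd_\nu e\leq be^q+Cb\theta e,\qquad e\leq1 .
$$
For $(a,b)=(1,0)$ we may therefore take either of $A_0,A_1$ equal to $C\theta$, and all other lower order coefficients zero.
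For $(a,b)=(0,1)$ the same is true of $B_0,B_1$. If the corresponding factor in (\ref{mvi}) were $\theta^{-s}$ with $s<1$, then
$\theta\to0$ would give $1\leq Cr^{-n}\hbar$ for every $r$, which is false.
\QED

\Proof{ of theorem \ref{thm:hbar} (iii)}\\
We first let $a=1$ and $b>0$. For the lower bound take a smooth compactly supported $u\in\cS_{\HH^n}(1,b)$ with $\max u=1$, and write
$\int u=t^n\hbar(1,0)$. Suppose that $t<1$. Since $\pd_\nu u\leq bu$, theorem~\ref{thm:mean} applies with the pair $(1,0)$,
with $B_1=b$, and with $\theta=1-t^n$. Letting $r\to\infty$ gives $1\leq C(bt/\theta)^n$. Hence $1-t\leq\theta\leq Cbt$, that is,
$t\geq(1+Cb)^{-1}$. By lemma~\ref{lem:smooth} this proves the lower bound.

For the upper bound let first $b\leq1$, and put $t=\ep b$ with a small $\ep>0$. The function $u(x)=U(|x+t\mathbf e_0|)$ on
$\HH^n$ has energy at most $\frac12m_n-c_0t$, where $c_0>0$ is independent of $\ep$. Since $|U'(r)|\leq r$, it satisfies
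$$
\Delta u\leq u^p,\qquad\pd_\nu u\leq bu^q+t\chi_Z,\qquad Z:=\{0<u^q<\ep\}\cap\pd\HH^n .
$$
Fix $s$ with $s^n>2\Lambda$, and let $P=\Gamma*(2\chi_Z\Sigma)$. The area of $Z$, and hence $\delta=\sup_{D_s(0)}|P|$, tends
to zero with $\ep$, uniformly in $b$. On $D_s(0)$ the function $v=u+t(\delta-P)\geq u$ satisfies $\Delta v\leq v^p$,
$\pd_\nu v\leq bv^q$ and $v(0)\geq\frac12$. Proposition~\ref{prp:gap} with $\eta=0$, applied to $(1+b)^ns^nv(sx)$, yields
$$
\hbar(1,b)\;\leq\;\int_{D_s(0)}v\;\leq\;\tfrac12m_n-t\bigl(c_0-2\delta|D_s(0)|\bigr).
$$
We fix $\ep$ so that the bracket is at least $c_0/2$. Since $\hbar(1,b)$ is nonincreasing in $b$, we get
$\hbar(1,b)\leq\frac12m_n-c'\min\{b,1\}$ for all $b$. We also have $\hbar(a,b)\leq Cb^{-n}$ from the second example in
section~\ref{sec:eq}. For small $c$, the first of these bounds implies the claim for $b$ in any fixed bounded range, and the second
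implies it for large $b$.

The case $a>0$ now follows from (\ref{hom}). For $a=0$ we use $\hbar(0,b)\leq Cb^{-n}$, and $\hbar(0,b)\geq\hbar(a',b)$ with
$a'\to0$.
\QED

\begin{rmk}\label{rmk:explicit}\rm
Let $\omega_n$ be the volume of the unit ball, and let $\xi>0$ solve $a\xi^2+b\xi=\frac n{4(n+1)}$. Then
$$
\hbar(a,b)\;\geq\;\tfrac12\omega_n(n\xi)^n .
$$
To see this, take a minimizer $u$ and put $I=\int u^{p+q}$, $Y=\int u^{q-1}|\nabla u|^2$ and $Z=\int|\nabla u^{2q}|$.
Testing with $u^q$ and using $\int_{\pd\HH^n}u^{2q}\leq Z$ gives $qY\leq aI+bZ$. By Cauchy--Schwarz we have $Z^2\leq4q^2IY$.
Together these imply $a(I/Z)^2+b(I/Z)\geq\frac1{4q}$, so $I/Z\geq\xi$. On the other hand, H\"older's inequality and the
isoperimetric Sobolev inequality for the reflection of $u^{2q}$ give
$$
I\;\leq\;\hbar^{1/n}\,\|u^{2q}\|_{L^{n/(n-1)}}\;\leq\;\hbar^{1/n}\,n^{-1}(\omega_n/2)^{-1/n}Z .
$$
\end{rmk}

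\begin{thebibliography}{EFS}

\bibitem[BZ]{BZ} J.~E. Brothers, W.~P. Ziemer, Minimal rearrangements of Sobolev functions,
\emph{J. Reine Angew. Math.} 384 (1988), 153--179.

\bibitem[CR]{CR} T. Carroll, J. Ratzkin, A reverse H\"older inequality for extremal Sobolev functions,
arXiv:1403.7355.

\bibitem[C]{C} G. Chiti, A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators,
\emph{Z. Angew. Math. Phys.} 33 (1982), 143--148.

\bibitem[EFS]{EFS} C. Elbar, A. Fern\'andez-Jim\'enez, F. Santambrogio, A Li--Yau and Aronson--B\'enilan approach for the
Keller--Segel system with critical exponent, arXiv:2512.17772.

\bibitem[FO]{FO} D. Fadel, G. Oliveira, Large mass limits of $\mathrm G_2$ and Calabi--Yau monopoles: calibrated concentration,
Higgs zeros, and abelianization, arXiv:2608.05128.

\bibitem[HL]{HL} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations}, Courant Lecture Notes 1, 2nd ed., AMS, 2011.

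\bibitem[MS]{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, AMS Colloquium Publications 52, 2004.

\bibitem[T]{T} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 3 (1976), 697--718.

\bibitem[W]{W} K. Wehrheim, Energy quantization and mean value inequalities for nonlinear boundary value problems,
\emph{J. Eur. Math. Soc.} 7 (2005), 305--318; arXiv:math/0405484.

\end{thebibliography}

\end{document}
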